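\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tgamma}{\tilde\gamma}
\newcommand{\tzeta}{\tilde\zeta}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Integrals of eigenfunctions over arbitrary curves]
{Integrals of eigenfunctions over arbitrary curves in surfaces of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact, nonflat surface of nonpositive curvature and $e_\lambda$ a normalized Laplace eigenfunction of frequency $\lambda$. We prove
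\[
\int b(s)e_\lambda(\gamma(s))\,ds=o(1)
\]
for every smooth curve $\gamma$ and smooth cutoff $b$, unless $\gamma$ crosses a flat cylinder orthogonally along a set of positive length. Nothing is assumed about the geodesic curvature of $\gamma$. For shrinking spectral windows this condition is necessary as well as sufficient, and for exact eigenfunctions it cannot be dropped. We also give an explicit bound, valid for all curves, in terms of the doubling time of a Jacobi field. It yields a power of $\log\lambda$ on every nonflat real-analytic surface. In the smooth category there is no universal rate: the decay can be arbitrarily slow, even if $\gamma$ is a closed geodesic and the curvature is negative outside a single closed geodesic.
\end{abstract}

\maketitle

\section{Statement of results}

Throughout, $(M,g)$ is a smooth, compact, connected surface without boundary, with Gauss curvature $K\le0$. We fix a real orthonormal basis of eigenfunctions, $-\Delta e_j=\lambda_j^2e_j$, a smooth unit-speed curve $\gamma:I\to M$ on an open interval, and $b\in C_0^\infty(I)$. The objects of study are
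\[
P(u)=\int b(s)u(\gamma(s))\,ds,\qquad
S(\lambda,\delta)=\sum_{|\lambda_j-\lambda|\le\delta}|P(e_j)|^2 .
\]
By Cauchy--Schwarz, $S(\lambda,\delta)^{1/2}$ is the maximum of $|P(u)|$ over normalized $u$ with frequencies in $[\lambda-\delta,\lambda+\delta]$. In particular it bounds $P(e_\lambda)$ for any normalized eigenfunction $e_\lambda$ of frequency $\lambda$. Extending results of Good \cite{Good} and Hejhal \cite{Hej}, Zelditch \cite{Zel} proved
\begin{equation}\label{universal}
S(\lambda,1)=O(1).
\end{equation}

Chen and Sogge \cite{CS} obtained $P(e_\lambda)=o(1)$ when $K<0$ and $\gamma$ is a geodesic. Sogge, Xi, and Zhang \cite{SXZ} improved this to $O((\log\lambda)^{-1/2})$ and allowed $K$ to vanish to finite order. Wyman proved the $o(1)$ bound \cite{W1}, and then the logarithmic bound \cite{W2}, for $K\le0$ and curves whose geodesic curvature never equals that of either tangent horocycle. Canzani and Galkowski \cite{CG1} showed that for the $o(1)$ bound equality may be allowed on a null set. They also proved the logarithmic bound for all curves when the geodesic flow is Anosov, and for geodesics under an integrated curvature condition weaker than that of \cite{SXZ}; see \cite{CG2}.

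Call a complete geodesic \emph{flat} if $K$ vanishes along it. Our surface has Anosov geodesic flow exactly when it has no flat geodesic \cite{Eb}. When there is one, the results above leave out many curves, horocycles among them. They also do not say whether logarithmic decay is the general rule. We address both points.

\medskip
\noindent\textbf{Notation.} We let $\nu(s)$ be a unit normal field along $\gamma$, and $\zeta_s$ the geodesic with $\zeta_s'(0)=\nu(s)$. The Jacobi field $\partial_s\zeta_s(r)$ is $y_s(r)$ times a parallel unit normal, where
\[
y_s''+K(\zeta_s(r))\,y_s=0,\qquad y_s(0)=1,
\]
and $y_s'(0)$ is the signed geodesic curvature of $\gamma$ at $s$. We write $A\lesssim B$ for $A\le CB$ and $|E|$ for Lebesgue measure.

\begin{definition}
A \emph{flat cylinder} in $M$ is a local isometry $(-w,w)\times\R/\ell\Z\to M$, where the domain has the product metric. We let $Z\subset I$ be the set of $s$ for which $\zeta_s$ is the image of a circle $\{x\}\times\R/\ell\Z$ in some flat cylinder. The \emph{doubling time} of $\gamma$ at $s$ is
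\[
\tau(s)=\inf\{|r|:|y_s(r)|\ge2\}\in(0,\infty].
\]
\end{definition}

Since $K\le0$, the function $|y_s|$ is convex. So $\tau(s)=\infty$ exactly when $y_s\equiv1$, that is, when $\zeta_s$ is flat and the geodesic curvature of $\gamma$ vanishes at $s$. Our main result is the following.

\begin{theorem}\label{main}
Suppose $M$ is not flat. Then
\begin{equation}\label{decay}
\lim_{\delta\to0}\,\limsup_{\lambda\to\infty}S(\lambda,\delta)=0
\qquad\text{for all }b\in C_0^\infty(I)
\end{equation}
if and only if $|Z|=0$. In particular, $P(e_\lambda)=o(1)$ whenever $|Z|=0$, and this holds for every smooth curve if $M$ contains no flat cylinder.

If $M$ is flat, \eqref{decay} holds provided a lift of $\gamma$ to the plane is tangent to each fixed direction only on a null set.
\end{theorem}

The next theorem gives a rate and has no hypotheses on $\gamma$.

\begin{theorem}\label{explicit}
Let $U\Subset I$ be an open neighborhood of $\supp b\neq\emptyset$, and set $V(r)=|\{s\in U:\tau(s)\ge r\}|$. For large $\lambda$,
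\[
S\Big(\lambda,\frac1{\log\lambda}\Big)^{1/2}\lesssim
\frac1{\sqrt{\log\lambda}}\int_0^{\log\lambda}\sqrt{\frac{V(r)}r}\,dr .
\]
\end{theorem}

\begin{corollary}\label{rates}
\textup{(a)} If $\tau<\infty$ on $\supp b$, then $P(e_\lambda)=O((\log\lambda)^{-1/2})$.

\textup{(b)} Let $m\ge2$ be even, and suppose $K$ vanishes to order at most $m$ at each point. Then for every smooth curve,
\[
P(e_\lambda)=\begin{cases}O\big((\log\lambda)^{-1/2}\log\log\lambda\big),&m=2,\\
O\big((\log\lambda)^{-1/m}\big),&m\ge4.\end{cases}
\]
The same bounds hold for $S(\lambda,1/\log\lambda)^{1/2}$.
\end{corollary}

Where $\tau=\infty$, the curve and both tangent horocycles all have curvature zero. Part (a) therefore contains the theorems of \cite{W1,W2}, and the Anosov theorem of \cite{CG2} when $K\le0$. Part (b) applies to every nonflat real-analytic surface. For geodesics it is weaker than \cite{SXZ}, but for general curves the exponent $1/m$ in the bound on $S$ is sharp (Remark \ref{sharp}).

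Finally, neither the hypothesis nor the conclusion of Theorem \ref{main} can be improved in general, even for exact eigenfunctions and closed geodesics.

\begin{theorem}\label{examples}
Let $\omega(\lambda)>0$ tend to $0$ as $\lambda\to\infty$. On the surface of genus two there are smooth metrics $g_1,g_2$ of nonpositive curvature, with a common closed geodesic $\gamma$, such that:

\textup{(a)} $g_1$ has a sequence of normalized eigenfunctions with $\lambda\to\infty$ and $|\int_\gamma e_\lambda\,ds|\ge c>0$;

\textup{(b)} $g_2$ has negative curvature outside one closed geodesic, and has a sequence of normalized eigenfunctions with $\lambda\to\infty$ and $|\int_\gamma e_\lambda\,ds|\ge\omega(\lambda)$.
\end{theorem}

Thus the quantitative curvature assumptions in \cite{SXZ,CG2} cannot simply be removed. We do not decide whether exact eigenfunctions fail to decay on \emph{every} surface with a flat cylinder, nor whether they satisfy better bounds than those in Corollary \ref{rates}(b). We also prove nothing about the conjectures of \cite{CG1,CG2} in higher dimensions.

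The proof of Theorem \ref{main} starts from the principle that large periods require an absolutely continuous invariant measure on the normal bundle of $\gamma$ \cite{CG1,WX}. We show that such a measure lives on flat cylinders. It is not known whether all flat geodesics are closed, and the recent theorem that they have Liouville measure zero \cite{RRW} gives no information about a one-parameter family. Instead we use recurrence to glue many translates of an almost flat strip. Enlarging a strip in this way is in the spirit of \cite{CX}, and infinite-order vanishing of $K$ is also exploited in \cite{LL}. Theorem \ref{explicit} uses the reduction of \cite{CS,SXZ,W2}, but we sum over degenerate critical points where those papers exclude them. Theorem \ref{examples} follows Hassell's idea \cite{Has} of averaging an eigenvalue count over a family of metrics; see also \cite{LZ} for recent work on bouncing-ball modes. The argument of \cite{Has} leaves an alternative in which eigenvalues move slowly, and this yields no lower bound on periods. Lemma \ref{count} counts the slow eigenvalues as well.

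\section{Reductions and the lift to the universal cover}

Here we reduce the upper bounds to Propositions \ref{measure} and \ref{boxsum}. For these bounds we may pass to a double cover and rescale, so we take $M$ oriented with injectivity radius at least $10$. As $S^{1/2}$ is a seminorm in $b$, we may suppose that $b$ is supported in the interior of a compact interval $J\subset I$ of length at most $1$. We take $J$ so short that $\gamma|_J$ is embedded and nearly geodesic. The group of deck transformations is $\Gamma$, and tildes denote lifts to the universal cover.

Let $\mu$ be a probability measure on the unit sphere bundle $SM$ which is invariant under the geodesic flow. For small $r_0>0$, the measures
\[
\mu_\pm(A)=\frac1{2r_0}\,\mu\{\pm\zeta_s'(r):s\in A,\ |r|\le r_0\},\qquad A\subset J,
\]
do not depend on $r_0$. Let $f_\pm\,ds$ be their absolutely continuous parts. The following is a special case of \cite[Theorem 6]{CG1}, applied to a closed embedded curve containing $\gamma(J)$.

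\begin{lemma}[Canzani and Galkowski]\label{CG}
Let $u_k$ be normalized, with frequencies within $o(1)$ of $h_k^{-1}\to\infty$, and with semiclassical defect measure $\mu$. Then
\[
\limsup_{k\to\infty}|P(u_k)|\lesssim\int|b|\big(\sqrt{f_+}+\sqrt{f_-}\big)\,ds.
\]
\end{lemma}

If \eqref{decay} fails, there is such a sequence with $|P(u_k)|\ge c>0$. After passing to a subsequence it has a defect measure, which is an invariant probability measure. The upper bounds in Theorem \ref{main} therefore follow from the next statement.

\begin{proposition}\label{measure}
If $M$ is not flat, then $f_\pm=0$ almost everywhere on $J\setminus Z$. If $M$ is flat and $\gamma$ satisfies the last hypothesis of Theorem \ref{main}, then $f_\pm=0$ almost everywhere.
\end{proposition}

We turn to Theorem \ref{explicit}. Fix an even Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-1,1]$ and $\supp\hat\chi\subset[-1,1]$. Put $T=c_0\log\lambda$. The constants $C$ in the factors $e^{CT}$ below do not depend on $c_0$, and only finitely many occur. We choose $c_0$ so small that all these factors are at most $\lambda^{1/1000}$.

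For $\alpha\in\Gamma$ set $\phi_\alpha(s,t)=d(\tgamma(s),\alpha\tgamma(t))$. For $\alpha\ne1$, let $\Theta_\alpha(s,t)\ge\phi_\alpha(s,t)$ be the length, at one end of the connecting geodesic, of the normal Jacobi field which vanishes with unit derivative at the other end.

\begin{lemma}[Kernel expansion]\label{kernel}
For $s,t\in J$,
\begin{multline*}
T\sum_j\chi(T(\lambda_j-\lambda))e_j(\gamma(s))e_j(\gamma(t))
=\lambda^{1/2}\sum_\pm a_\pm(s,t)e^{\pm i\lambda\phi_1}\\
+\lambda^{1/2}\sum_{\alpha\ne1}\sum_\pm c_\pm\Theta_\alpha^{-1/2}\hat\chi(\phi_\alpha/T)e^{\pm i\lambda\phi_\alpha}+O(1).
\end{multline*}
Here $c_\pm$ are constants, $|a_\pm|\lesssim|s-t|^{-1/2}$, and $|\partial_ta_\pm|\lesssim|s-t|^{-3/2}$ for $|s-t|\ge\lambda^{-1}$. The sum over $\alpha$ has $O(e^{CT})$ nonzero terms, and for these the derivatives of $\phi_\alpha$ and $\Theta_\alpha$ of any fixed order are $O(e^{CT})$.
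\end{lemma}

This is the standard consequence of the Hadamard parametrix \cite{Ber,Sog}; see \cite[Proposition 5.1]{SXZ} and \cite[Section 2]{W2}. We have only kept the leading amplitude explicit. It is the first Hadamard coefficient $(\phi_\alpha/\Theta_\alpha)^{1/2}$ times the Euclidean amplitude $c_\pm\lambda^{1/2}\phi_\alpha^{-1/2}\hat\chi(\phi_\alpha/T)$. The lower order terms with $\alpha\neq1$ total $O(e^{CT}\lambda^{-1/2})$.

Let $\rho=\lambda^{-1/4}$ and $s_i=i\rho$. Take a partition of unity $\beta_i(s)=\beta(s/\rho-i)$ with $\supp\beta\subset(-1,1)$, and keep only the indices $i$ for which $b\beta_i\not\equiv0$. A \emph{box} is a triple $B=(\alpha,i,k)$ with $\alpha\neq1$, which we identify with the square $|s-s_i|,|t-s_k|\le\rho$. Set
\[
I_B^\pm=\lambda^{1/2}\iint(b\beta_i)(s)\,\overline{(b\beta_k)(t)}\,\Theta_\alpha^{-1/2}\hat\chi(\phi_\alpha/T)e^{\pm i\lambda\phi_\alpha}\,ds\,dt.
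\]

\begin{proposition}\label{boxsum}
Let $1\le L\le T$ and let $G$ be a set of indices. Suppose either that $L=T$ or that $\tau(s_i)\le L$ for all $i\in G$. Then
\[
\sum_{\alpha\ne1}\sum_{i,k\in G}|I^\pm_{(\alpha,i,k)}|\lesssim L\rho\,\#G+\lambda^{-1/10}.
\]
\end{proposition}

We will often use the following elementary fact. If $Y\ge0$ is convex and $Y\le2Y(r_0)$ on $[r_0-L,r_0+L]$, then
\begin{equation}\label{convex}
|Y(r)-Y(r_0)|\le Y(r_0)\,\frac{|r-r_0|}L\qquad\text{for }|r-r_0|\le L.
\end{equation}
In particular, $\tau(s)\ge L$ if and only if $|y_s|\le2$ on $[-L,L]$, and this is a closed condition on $s$.

\begin{proof}[Proof of Theorem \ref{explicit}, given Proposition \ref{boxsum}]
Let $L$ run through the powers of $2$ in $[1,T)$, followed by $T$. Put $i$ in the class $G_L$ for the first $L$ with $\tau(s_i)\le L$, and in $G_T$ if there is none. Write $b=\sum_Lb_L$ with $b_L=b\sum_{i\in G_L}\beta_i$, and let $S_L$ be the sum $S$ formed with $b_L$.

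Integrate Lemma \ref{kernel} against $b_L(s)\overline{b_L(t)}$. For fixed $s$, the $t$-integral of the first term is $O(1)$. This is immediate for $|t-s|\le\lambda^{-1}$. On the remaining range it follows from one integration by parts, because $|\partial_t\phi_1|\ge1/2$ and $|b_L'|\lesssim\rho^{-1}$. So the first term and the remainder contribute $O(\rho\,\#G_L)$, and Proposition \ref{boxsum} gives
\[
T\,S_L(\lambda,1/T)\lesssim L\rho\,\#G_L+\lambda^{-1/10}.
\]
If $L>1$ and $i\in G_L$, then $\tau(s_i)>L/2$, so $|y_{s_i}|\le3/2$ on $[-L/4,L/4]$ by \eqref{convex}. For $|s-s_i|\le\rho$ we have $y_s=y_{s_i}+O(e^{CT}\rho)$ there, and hence $\tau(s)\ge L/4$. Thus $\rho\,\#G_L\lesssim V(L/4)$. Summing over $L$,
\[
T^{1/2}S(\lambda,1/T)^{1/2}\lesssim1+\sum_{L>1}\sqrt{L\,V(L/4)}\lesssim\int_0^T\sqrt{\frac{V(r)}r}\,dr.
\]
The last step uses that $V$ is nonincreasing and equals $|U|$ near $0$.
\end{proof}

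\section{Phase function bounds}

In this section we prove Proposition \ref{boxsum}. We drop the subscript $\alpha$ and the sign $\pm$, and consider only boxes on which $\phi\le T$ somewhere.

Call a box \emph{critical} if $|\nabla\phi|\le\lambda^{-1/3}$ at one of its points. On any other box, each integration by parts gains $e^{CT}\lambda^{-1/3}$. After three of them, the noncritical boxes contribute $O(e^{CT}\lambda^{-1/2})$ in total.

Let $B=(\alpha,i,k)$ be critical, and evaluate $R=\phi$ and $\Theta$ at its center. There $|\nabla\phi|\lesssim e^{CT}\rho$. By the first variation formula, the geodesic from $\tgamma(s_i)$ to $\alpha\tgamma(s_k)$ is orthogonal to both arcs up to $O(e^{CT}\rho)$. Its directions at the two ends are thus close to $\epsilon\tilde\nu(s_i)$ and $\epsilon^*\alpha_*\tilde\nu(s_k)$ for some signs $\epsilon,\epsilon^*$. Define
\[
Y(r)=y_{s_i}(\epsilon r),\qquad Y^*(r)=y_{s_k}(\epsilon^*(r-R)),\qquad y=Y(R),\qquad z=Y^*(0).
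\]

\begin{lemma}\label{hessian}
On a critical box, up to errors $O(e^{CT}\rho)$,
\begin{equation}\label{hess}
\Theta\,\partial_s^2\phi=y,\qquad\Theta\,\partial_t^2\phi=z,\qquad\Theta\,|\partial_s\partial_t\phi|=1.
\end{equation}
Moreover,
\begin{gather}
|Y(r)-yY^*(r)|\lesssim e^{CT}(|yz-1|+\rho)\qquad\text{for }|r|\le3T,\label{match}\\
|I_B|\lesssim\rho\,\max(1,|y|,|z|)^{-1/2}.\label{onebox}
\end{gather}
\end{lemma}

\begin{proof}
Suppose first that the connecting geodesic is exactly orthogonal to both arcs. Let $u,v$ solve the Jacobi equation along it with $(u,u')=(1,0)$ and $(v,v')=(0,1)$ at $r=0$. Then $v(R)=\Theta$ and $Y=u+Y'(0)v$. The solution $W=u-u(R)v/\Theta$ equals $1$ at $0$ and vanishes at $R$. The second variation formula gives, at the center,
\[
\partial_s^2\phi=-W'(0)+Y'(0)=y/\Theta,\qquad|\partial_s\partial_t\phi|=|W'(R)|=1/\Theta .
\]
The formula for $\partial_t^2\phi$ follows by symmetry. Also $Y-yY^*=(1-yz)W$, and $W=O(e^{CT})$ for $|r|\le3T$. In general, changing the geodesic or the point in the box by $O(e^{CT}\rho)$ changes all these quantities by $O(e^{CT}\rho)$. This proves \eqref{hess} and \eqref{match}.

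By \eqref{hess}, in one of the directions $(1,0)$, $(0,1)$, $(1,1)$ the second derivative of $\phi$ is $\gtrsim\max(1,|y|,|z|)/\Theta$ in absolute value throughout the box. On each line in that direction, the amplitude has supremum and total variation $O(\Theta^{-1/2})$. Van der Corput's lemma on these lines gives \eqref{onebox}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boxsum}]
We split the critical boxes into two kinds.

\emph{Boxes with $|yz-1|\ge\rho^{1/10}$.} Fix $\alpha$. At the center of such a box, \eqref{hess} shows that the inverse of the Hessian of $\phi$ has norm $O(e^{CT}\rho^{-1/10})$. If two of these centers are at distance $x$, Taylor's formula for $\nabla\phi$ gives
\[
\rho^{1/10}x\lesssim e^{CT}(\rho+x^2).
\]
So either $x\lesssim e^{CT}\rho^{9/10}$ or $x\gtrsim e^{-CT}\rho^{1/10}$. The centers lie on a grid of spacing $\rho$, and hence there are $O(e^{CT}\rho^{-2/5})$ of them. By \eqref{onebox}, after summing over $\alpha$ these boxes contribute $O(e^{CT}\rho^{3/5})=O(\lambda^{-1/10})$.

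\emph{Boxes with $|yz-1|<\rho^{1/10}$.} The map $(\alpha,i,k)\mapsto(\alpha^{-1},k,i)$ exchanges $y$ and $z$, so we may restrict to $|y|\le|z|$. Then
\[
e^{-CT}\lesssim|y|\le2,\qquad|z|\ge1/2,\qquad|I_B|\lesssim\rho|y|^{1/2}.
\]
Fix $i$ and $\epsilon$, and hence $Y$. It suffices to prove that, for each $n\ge0$, only $O(L)$ of these boxes have $2^{-n}<|y|\le2^{1-n}$.

We first show that only $O(1)$ of them have $R$ in a given unit interval. The point $\alpha\tgamma(s_k)$ is then within bounded distance of a fixed point of $\tzeta_{s_i}$, which leaves $O(1)$ choices of $\alpha$. Fix one. The short arc $\alpha\tgamma(J)$ is nearly orthogonal to the line $\tzeta_{s_i}$, and $\alpha\tgamma(s_k)$ is within $O(e^{CT}\rho)$ of that line. So any two admissible $s_k$ differ by $O(e^{CT}\rho)$. Choose points $(s,t)$ and $(s',t')$ in the two boxes at which $|\nabla\phi|\le\lambda^{-1/3}$. Taylor's formula for $\partial_t\phi$ and \eqref{hess} give
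\[
|z||t-t'|\lesssim|s-s'|+e^{CT}(\lambda^{-1/3}+\rho^2)\lesssim\rho .
\]
Thus there are $O(1)$ choices of $k$. Since $R\le T+1$, this finishes the case $L=T$.

Now suppose $\tau(s_k)\le L$. By convexity, $U_n=\{r:|Y(r)|\le2^{1-n}\}$ is an interval, and it contains $R$. If it contained $[R-10L,R+10L]$, then \eqref{convex} would give $|Y|\le1.1|y|$ on $[R-L,R+L]$. But $|Y^*|$ takes the value $2$ on the latter interval, and at that point $|Y|\ge1.5|y|$ by \eqref{match}. So $R$ lies within $10L$ of an endpoint of $U_n$. This confines $R$ to $O(L)$ unit intervals, as required.
\end{proof}

\section{Flat geodesics}

\begin{lemma}\label{infinite}
Suppose flat geodesics $\zeta_k$ in the universal cover converge to $\zeta$, and none of them is the same line as $\zeta$. Then $K$ vanishes to infinite order along $\zeta$. Consequently $|K(p)|\le C_N\,d(p,\zeta)^N$ for all $p$ and $N$, with $C_N$ depending only on $M$.
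\end{lemma}

\begin{proof}
Take Fermi coordinates $(x,r)$ about $\zeta=\{x=0\}$. Over a bounded interval of $r$, and for large $k$, the geodesic $\zeta_k$ is a graph $x=x_k(r)$ with $x_k\to0$. Each $x_k$ has at most one zero. For $r$ outside a countable set, the zeros of $x\mapsto K(x,r)$ therefore accumulate at $0$, so all its derivatives vanish there. By continuity this holds for all $r$. The last claim is Taylor's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{measure}]
By symmetry it is enough to treat $f=f_+$.

Suppose first that $M$ is a flat torus. Disintegrate $\mu$ according to the direction of motion. For an irrational direction $v$, unique ergodicity shows that the conditional measure is normalized area. It gives no mass to $\{\zeta_s'(r):\nu(s)=v,\ |r|\le r_0\}$, because $\{s:\nu(s)=v\}$ is null. So $\mu_+$ is carried by the set of $s$ where $\nu(s)$ has a rational direction, and this set is null too.

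From now on $M$ is not flat. Let $\eta$ be the first return map of the geodesic flow to $\nu(J)$, regarded as a map on $J$. By the theorems of Poincar\'e and Kac, $\eta$ is defined and invertible $\mu_+$-almost everywhere, it preserves $\mu_+$, and the return time is integrable. Let $r_n(s)$, $n\in\Z$, be the time of the $n$th return. Birkhoff's theorem gives $r_n(s)=O(|n|)$ for $\mu_+$-almost every $s$.

\emph{Step 1: $\tau=\infty$ almost everywhere on $\{f>0\}$.} If $\tzeta_s$ meets $\alpha\tgamma$ orthogonally at time $r$, then nearby normal geodesics meet it transversally. The parameter of the intersection point is a smooth function of $s$, whose derivative at the given point is $\pm y_s(r)$. On each of countably many Borel sets, $\eta^n$ agrees with one of these smooth functions. Hence $\eta$ and $\eta^{-1}$ send Lebesgue null sets to null sets, so $\eta$ preserves $f\,ds$. By a change of variables,
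\[
f(\eta^ns)\,|y_s(r_n(s))|=f(s)
\]
for almost every $s$ with $f(s)>0$. By recurrence, $f(\eta^ns)\ge f(s)/2$ for infinitely many positive and infinitely many negative $n$. Thus $|y_s|\le2$ along sequences tending to $+\infty$ and to $-\infty$. Convexity forces $y_s\equiv1$.

Let $E$ be the set of accumulation points of the closed set $\{s\in J:\tau(s)=\infty\}$. The two sets differ by a countable set, so $E$ carries $f\,ds$. For $s\in E$, Lemma \ref{infinite} applies to $\tzeta_s$, and $\sigma\mapsto y_\sigma'(0)$ vanishes to infinite order at $s$.

\emph{Step 2: $\zeta_s$ is closed for almost every $s$ with $f(s)>0$.} Otherwise there is a nonperiodic $\eta$-orbit in $E$ with $r_n=O(n)$. Two of its first $n+1$ points are within $1/n$ of each other. So for arbitrarily small $d>0$ we find $s,s^*\in E$, a time $\ell$, and $\alpha\in\Gamma$ such that
\begin{equation}\label{return}
|s^*-s|=d,\qquad0<\ell\le C/d,\qquad\alpha\tzeta_s(r+\ell)=\tzeta_{s^*}(r)\quad\text{for all }r.
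\end{equation}
Say $s^*=s+d$; the other case is symmetric.

We claim that for $s\le\sigma\le s^*$ and $|r|\le d^{-4}$,
\begin{equation}\label{strip}
|K(\zeta_\sigma(r))|\lesssim d^{10},\qquad|y_\sigma(r)-1|\lesssim d^2 .
\end{equation}
Indeed, as long as $|y_\sigma|\le2$ for all these $\sigma$, the point $\tzeta_\sigma(r)$ is within $2d$ of $\tzeta_s(r)$. This gives the first bound, by Lemma \ref{infinite}. Since $|y_\sigma'(0)|\lesssim d^{10}$, integrating the Jacobi equation twice gives the second. For small $d$, a continuity argument proves the claim.

We now place translates of this strip side by side. Define a map $\Psi$ from $[0,1/d]\times[-1/d,1/d]$ to the universal cover by
\[
\Psi(kd+x,r)=\alpha^k\tzeta_{s+x}(r+k\ell),\qquad0\le x\le d,\quad k=0,1,2,\dots
\]
By \eqref{return} the pieces agree along their common edges. Since $k\le d^{-2}$, we have $|r+k\ell|\lesssim d^{-3}$, so \eqref{strip} applies to every piece. On the edges $y\equiv1$, and $\alpha$ preserves orientation, so the first derivatives agree there too. Thus $\Psi$ is a $C^1$ local diffeomorphism, and it pulls the metric back to $y^2dx^2+dr^2$ with $y\ge1/2$.

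It follows that every path of length less than $1/(4d)$ starting at $\Psi(1/(2d),0)$ lifts to the rectangle. So the image of $\Psi$ contains a ball of radius $1/(4d)$, which for small $d$ projects onto $M$. By \eqref{strip}, $\max_M|K|\lesssim d^{10}$. Letting $d\to0$ shows that $M$ is flat, a contradiction.

\emph{Step 3.} If $\zeta_s$ is closed, then $\tzeta_s$ is an axis of some $\alpha\in\Gamma\setminus\{1\}$. By the flat strip theorem, the axes of $\alpha$ fill a flat strip, possibly a single line, on which $\alpha$ acts by translation. The lines in its interior project to circles of a flat cylinder. The curve $\tgamma$ meets each boundary line orthogonally at only countably many parameters, and $\Gamma$ is countable. So all but countably many $s$ with $\zeta_s$ closed belong to $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rates}]
(a) The sets $\{\tau\ge r\}$ are closed and decrease to $\{\tau=\infty\}$. So $\tau$ is bounded on a neighborhood $U$ of $\supp b$, and $V(r)=0$ for large $r$.

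(b) By Theorem \ref{explicit} it suffices to prove $V(L)\lesssim L^{-2/m}$ for large $L$. The unit vectors tangent to flat geodesics form a compact invariant set. By Lemma \ref{infinite} this set is locally a single orbit arc, so it consists of finitely many closed orbits.

Let $\tau(s)\ge L$. By \eqref{convex} and convexity, $y_s\ge1/2$ and $|y_s'|\lesssim1/L$ on $[-L/2,L/2]$. Therefore
\begin{equation}\label{smallK}
\int_{-L/2}^{L/2}|K(\zeta_s(r))|\,dr\le2\int_{-L/2}^{L/2}y_s''\,dr\lesssim1/L.
\end{equation}
By compactness, $\zeta_s|_{[-L/4,L/4]}$ then stays $C^1$-close to one closed flat geodesic $c$, as close as we wish if $L$ is large. Let $D(r)$ be the distance from $\tzeta_s(r)$ to the nearby lift of $c$. Since $D$ is convex, $D\ge D(0)$ on one half of $[-L/4,L/4]$.

In Fermi coordinates $(x,\theta)$ about $c$, let $k\le m$ be the least integer with $\partial_x^kK(0,\cdot)\not\equiv0$. On some fixed interval of $\theta$ we have $|K|\gtrsim|x|^k\ge|x|^m$ for small $x$, and $\zeta_s$ spends a fixed proportion of its time over that interval. So \eqref{smallK} gives $L\,D(0)^m\lesssim1/L$. Hence $s$ is within $O(L^{-2/m})$ of a parameter at which $\gamma$ crosses a flat geodesic at an angle of at least $\pi/4$. There are finitely many such parameters in any compact subinterval of $I$.
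\end{proof}

\section{Conclusion of the proof of Theorem \ref{main}}

It remains to show that \eqref{decay} fails if $M$ is not flat and $|Z|>0$. Here we work on the original surface, oriented or not. Cauchy--Schwarz gives, for smooth $v$ and $A>0$,
\begin{equation}\label{quasi}
|P(v)|^2\le\big(\|v\|^2+A^{-2}\|(\Delta+\lambda^2)v\|^2\big)\sum_j\frac{|P(e_j)|^2}{1+A^{-2}(\lambda_j^2-\lambda^2)^2}.
\end{equation}

Since $\Gamma$ is countable, there is one flat strip of axes whose lines $\tgamma$ crosses orthogonally on a set of positive measure. Let $s_0$ be a density point of this set for which $\zeta_{s_0}$ is interior to the strip and is not the core of a M\"obius band. Take a narrow flat cylinder about $\zeta_{s_0}$, with coordinates $(x,\theta)$, whose circumference $\ell$ is the least period of $\zeta_{s_0}$. Near $s_0$ the curve $\gamma$ is a graph $\theta=h(x)$. Any other passage of $\zeta_{s_0}$ through $\gamma(s_0)$ is transverse to the first one. So we can choose $b\ge0$, equal to $1$ near $s_0$, with support so small that $|d\theta/ds|\gtrsim1$ on every other preimage of $\gamma|_{\supp b}$ in the cylinder.

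Choose a compact set $E_0$ of positive measure, consisting of accumulation points of $\{h'=0\}$ over which $b=1$. The function $h'$ vanishes to infinite order on $E_0$. For large $\lambda\in(2\pi/\ell)\Z$, take a smooth function $0\le a\le1$ which equals $1$ on $E_0$, is supported within $\lambda^{-1/4}$ of $E_0$, and satisfies $a^{(k)}=O(\lambda^{k/4})$. On $\supp a$, both $h'$ and $h''$ are $O(\lambda^{-N})$ for every $N$. Let $v$ be the push-forward to $M$ of
\[
a(x)e^{i\lambda(\theta-h(x))}.
\]
Then $\|v\|\lesssim1$ and $\|(\Delta+\lambda^2)v\|\lesssim\lambda^{1/2}$. The graph $\theta=h(x)$ contributes at least $|E_0|$ to $P(v)$. The other preimages contribute $o(1)$, by an integration by parts. Now \eqref{quasi} with $A=\lambda^{1/2}$ and \eqref{universal} give
\[
1\lesssim S(\lambda,\delta)+\lambda^{-1}\delta^{-2}
\]
uniformly for $0<\delta\le1$. Hence \eqref{decay} fails, and the proof is complete. \qed

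\section{Eigenfunctions with large integrals}

We now prove Theorem \ref{examples}. Take a hyperbolic pair of pants with two cuffs of equal length. Glue these cuffs so that the ends of their common perpendicular match, and double along the third cuff. The result has genus two, and the perpendicular becomes a closed geodesic $\gamma$ which crosses the glued cuff once, orthogonally. A collar about this cuff has the metric
\begin{equation}\label{collar}
dx^2+F(x)^{-1}d\theta^2,\qquad|x|\le a,\quad\theta\in\R/2\pi\Z,
\end{equation}
with $F=F_{\rm hyp}$ a constant multiple of $\cosh^{-2}x$. Take $a$ so small that $F_{\rm hyp}''<0$ and $\gamma$ meets the collar only in $\{\theta=0\}$.

Let $\F$ be the set of smooth even functions $F$ on $[-a,a]$ such that $F=F_{\rm hyp}$ for $|x|\ge a/2$, $F''\le0$, and $F''$ vanishes to infinite order at $0$. This is a closed convex subset of $C^\infty$, and hence a Baire space. Through \eqref{collar}, each $F\in\F$ defines a metric $g_F$ on $M$ for which $\gamma$ is still a closed geodesic. Its curvature in the collar is
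\[
K=\frac{F''}{2F}-\frac{3(F')^2}{4F^2}\le0.
\]
In this section $P(u)=\int_\gamma u\,ds$. The estimates \eqref{universal} and \eqref{quasi} still apply.

For $0\le w<a/4$, let $\F_w$ consist of those $F\in\F$ with $\{F''=0\}=[-w,w]$. To specify $F\in\F$ is to specify an even function $-F''\ge0$, vanishing to infinite order at $0$, with prescribed values for $|x|\ge a/2$ and prescribed integral. So each $\F_w$ is nonempty. By taking convex combinations we see that $\F_0$ is a dense $G_\delta$ in $\F$.

The union of the $\F_w$ with $w>0$ is also dense. Indeed, we can cut $F''$ off on a small neighborhood of $[-w,w]$, restore its integral with a fixed bump in $a/4<|x|<a/2$, and take a convex combination with an element of $\F_w$. These changes can be made arbitrarily small in $C^\infty$, because $F''$ vanishes to infinite order at $0$.

Fix $w>0$ and $F\in\F_w$. Let $0\le\chi_1\le1$ be an even cutoff, equal to $1$ near $[-w,w]$ and supported where $|x|<a/2$ and $2F>F(0)$. Put
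\[
\psi=\chi_1\,(2F-F(0))\ge0,\qquad F_\epsilon=F+\epsilon\psi .
\]
Where $\chi_1=1$ we have $F_\epsilon''=(1+2\epsilon)F''$, and elsewhere $F''$ is bounded away from zero. So $F_\epsilon\in\F_w$ for $0\le\epsilon\le\epsilon_0$, with some $\epsilon_0\in(0,1)$. We also note that $F_\epsilon(0)=(1+\epsilon)F(0)$ and
\begin{equation}\label{psi}
0\le F(0)-\psi\lesssim(1-\chi_1)F+\chi_1(F(0)-F)=F-\psi .
\end{equation}

\begin{lemma}\label{count}
Let $N_\epsilon(n,R)$ be the number of eigenvalues $\lambda_j^2$ of $g_{F_\epsilon}$ satisfying $|\lambda_j^2-F_\epsilon(0)n^2|\le R$. For each $R$,
\[
\limsup_{n\to\infty}\int_0^{\epsilon_0}N_\epsilon(n,R)\,d\epsilon<\infty .
\]
\end{lemma}

\begin{proof}
Let $\Delta$ and the $L^2$ norm refer to $g_F$, and let $D=-i\partial_\theta$. Multiplication by $(F/F_\epsilon)^{1/4}$ conjugates $-\Delta_{g_{F_\epsilon}}$ unitarily to $-\Delta+\epsilon\psi D^2$ plus a uniformly bounded potential. Set $\sigma=(1+\epsilon)^{-1}$ and
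\[
Q=1-\Delta-\psi D^2,\qquad H_\sigma=\sigma Q+\psi D^2=\sigma(1-\Delta+\epsilon\psi D^2).
\]
By the min-max principle, the $j$th eigenvalue of $H_\sigma$ is $\sigma\lambda_j^2+O(1)$. Also $\sigma F_\epsilon(0)=F(0)$. So it is enough to show that
\begin{equation}\label{average}
\int_{1/2}^1\#(\operatorname{spec}H_\sigma\cap W)\,d\sigma\lesssim|W|
\end{equation}
for all intervals $W\subset[1,\infty)$, counting with multiplicity.

Let $q(u,v)=\langle Qu,v\rangle$ and $q(u)=q(u,u)$. Explicitly,
\[
q(u)=\|u\|^2+\int_{M\setminus\text{collar}}|\nabla u|^2+\int_{\text{collar}}\big(|\partial_xu|^2+(F-\psi)|Du|^2\big).
\]
The operators $H_\sigma\ge\frac12(1-\Delta)$ are elliptic and depend analytically on $\sigma$. So there are analytic eigenvalue branches $E_j(\sigma)$ with orthonormal analytic eigenfunctions $u_j(\sigma)$ \cite[Chapter VII]{Kato}, and $E_j'=q(u_j)\ge1$. Changing variables on each branch, the left side of \eqref{average} becomes
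\[
\int_W\ \sum_{j\in\mathcal J(E)}\frac1{q(u_j(\sigma_j))}\,dE,
\]
where $\mathcal J(E)$ indexes the branches with $E_j(\sigma_j)=E$ for some $\sigma_j\in[1/2,1]$. By Weyl's law, $\#\mathcal J(E)\lesssim E$.

Fix $E$. The functions $u_j(\sigma_j)$ satisfy
\begin{equation}\label{pencil}
(E-\psi D^2)u_j=\sigma_jQu_j,
\end{equation}
and they are $q$-orthogonal. For $\sigma_j\ne\sigma_k$ this follows from \eqref{pencil} and symmetry. For $\sigma_j=\sigma_k$ it follows by differentiating $\langle H_\sigma u_j,u_k\rangle=0$ and $\langle u_j,u_k\rangle=0$. Rescale them to a $q$-orthonormal family $v_j$. We must show that $\sum_j\|v_j\|^2\lesssim1$.

For $u$ in the span of the $v_j$, equation \eqref{pencil} gives
\begin{equation}\label{test}
|\langle(E-\psi D^2)u,v\rangle|\le q(u)^{1/2}q(v)^{1/2}\qquad\text{for all }v\in H^1(M).
\end{equation}
Let $0\le\chi_2(x)\le1$ be supported inside the collar and equal to $1$ on $\supp\psi$. In the collar write $u=\sum_l\hat u(x,l)e^{il\theta}$. We test \eqref{test} with
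\[
v=(1-\chi_2^2)u\qquad\text{and}\qquad v=\chi_2^2\sum_l\operatorname{sgn}(E-F(0)l^2)\,\hat u(x,l)e^{il\theta}.
\]
Both choices satisfy $q(v)\lesssim q(u)$. The first gives
\begin{equation}\label{outer}
E\int_M(1-\chi_2^2)|u|^2\lesssim q(u).
\end{equation}
In the second, replacing $\psi$ by $F(0)$ costs $O(q(u))$, by \eqref{psi}. With $A_l=1+|E-F(0)l^2|$, we conclude that
\begin{equation}\label{inner}
\sum_l\int\big(|\partial_x(\chi_2\hat u(x,l))|^2+A_l|\chi_2\hat u(x,l)|^2\big)\,dx\lesssim q(u).
\end{equation}

We split $\|v_j\|^2$ into the integral of $(1-\chi_2^2)|v_j|^2$ and the Fourier modes of $\chi_2v_j$. By \eqref{outer} and \eqref{inner}, the first part and the modes with $F(0)l^2\ge2E$ contribute $O(1/E)$ for each $j$, and so $O(1)$ in all. For the other modes, \eqref{inner} and the inequality $\sup|f|^2\le2\|f\|\|f'\|$ give
\[
|\chi_2\hat u(x,l)|^2\lesssim A_l^{-1/2}q(u)
\]
for every $u$ in the span. This bounds the norm of a linear functional, so
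\[
\sum_j|\chi_2\hat v_j(x,l)|^2\lesssim A_l^{-1/2}.
\]
Finally, we integrate in $x$ and use
\[
\sum_{F(0)l^2<2E}A_l^{-1/2}\lesssim1+\int_{F(0)\xi^2<2E}|E-F(0)\xi^2|^{-1/2}\,d\xi\lesssim1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
By Lemma \ref{count} and Fatou's lemma, almost every $\epsilon\in[0,\epsilon_0]$ satisfies $\liminf_nN_\epsilon(n,R)<\infty$ for all integers $R$. Fix such an $\epsilon$ and work with $g_{F_\epsilon}$.

Take $\beta\in C_0^\infty(-w,w)$ with integral $1$, and let $v=\beta(x)e^{in\theta}$ and $\lambda^2=F_\epsilon(0)n^2$. Then $P(v)=1$, while $\|v\|$ and $\|(\Delta+\lambda^2)v\|$ are bounded independently of $n$. By \eqref{quasi} with $A=1$ and \eqref{universal},
\[
1\lesssim\sum_{|\lambda_j^2-\lambda^2|\le R}|P(e_j)|^2+R^{-2}+\lambda^{-2}.
\]
So for some fixed integer $R$, the sum is at least $c>0$ for all large $n$. For infinitely many $n$ we also have $N_\epsilon(n,R+1)\le N$, with $N$ fixed. For each such $n$, one eigenfunction in the window has $|P(e_j)|^2\ge c/N$. This proves (a).

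For such an $n$, choose an interval between the windows of radii $R$ and $R+1$ whose endpoints are not eigenvalues. Under small perturbations in $\F$, the number of eigenvalues in this interval is constant, and the sum of $|P(e_j)|^2$ over it varies continuously. So every metric near $g_{F_\epsilon}$ has an eigenfunction in the interval with $|P(e_j)|^2\ge c/(2N)$.

Let $\mathcal U_k$ be the interior of the set of $F\in\F$ for which $g_F$ has a normalized eigenfunction with $\lambda>k$ and $|P(e_\lambda)|\ge\omega(\lambda)$. Taking $n$ large, we see that $F_\epsilon\in\mathcal U_k$ for every $k$. The functions $F_\epsilon$ obtained in this way are dense in $\F$, so each $\mathcal U_k$ is open and dense. By Baire's theorem there is an $F$ in $\F_0\cap\bigcap_k\mathcal U_k$. The metric $g_F$ has $K<0$ outside $\{x=0\}$, which proves (b).
\end{proof}

\begin{remark}\label{sharp}
The exponent in Corollary \ref{rates}(b) is sharp for $S$. Let $m\ge4$ be even. In \eqref{collar} take an even $F$ with $F=F(0)-x^{m+2}$ near $0$, $F''<0$ for $x\neq0$, and $F=F_{\rm hyp}$ for $|x|\ge a/2$. Then $K$ vanishes only on $\{x=0\}$, to order $m$. Near this circle,
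\[
\varphi=\theta+\frac{x^{m/2+2}}{m/2+2}\qquad\text{satisfies}\qquad|\nabla\varphi|^2=F(0).
\]
Let $\gamma$ now be an arc of $\{\varphi=0\}$, with $b=1$ near $x=0$. Put $\lambda=n\sqrt{F(0)}$, $\delta=1/\log\lambda$ and $r=\delta^{2/m}$. With $\beta\geq0$ a fixed bump function, take
\[
v=r^{-1/2}\beta(x/r)e^{in\varphi},
\]
a quasimode on a degenerate closed geodesic similar to those of \cite{CW}. Then $\|v\|\lesssim1$ and $P(v)\gtrsim r^{1/2}$, while $\|(\Delta+\lambda^2)v\|\lesssim\lambda r^{m/2}+r^{-2}\lesssim\lambda\delta$. By \eqref{quasi} with $A=\lambda\delta$ and \eqref{universal},
\[
\delta^{2/m}\lesssim\sup_{|\lambda'-\lambda|\le1}S(\lambda',\delta)+\delta^2 .
\]
Hence $\limsup_{\lambda\to\infty}(\log\lambda)^{2/m}S(\lambda,1/\log\lambda)>0$.
\end{remark}

\end{document}
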